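\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\partial\overline{\partial}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[An exactness theorem for cohomology classes]
{An exactness theorem for the extension and division of cohomology classes on K\"ahler spaces}
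\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every higher direct image functor of a proper map from a K\"ahler space preserves resolutions by semipositive adjoint multiplier sheaves, provided that the differentials are locally bounded and respect the null directions of the curvature. Resolutions of length one give the extension theorem of Cao, Demailly and Matsumura. Longer ones give extension from non reduced subspaces that are not defined by multiplier ideals, Skoda division in every cohomological degree, and base change for flat K\"ahler families with arbitrary fibres.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Cao, Demailly and Matsumura \cite{CDM17} showed that, under a semipositivity hypothesis, cohomology classes of an adjoint bundle extend from a subspace defined by a multiplier ideal. Multiplier ideals are integrally closed, so this leaves out subspaces as simple as $z_1^2=z_2^2=0$. Our aim is to remove that restriction. We regard their theorem as a statement about resolutions of length one, and we prove it for resolutions of any length.

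Throughout, $X$ is a reduced complex space of pure dimension $n$ with a K\"ahler form $\omega$. Smooth objects, quasi-psh functions and the local strictly psh potentials of $\omega$ are understood to be restrictions from local embeddings of $X$. A \emph{hermitian bundle} $(E,h)$ is a holomorphic vector bundle with a metric $h=h_0e^{-\varphi}$, where $h_0$ is smooth and $\varphi$ is quasi-psh and not identically $-\infty$ on any component. The singularities of $\varphi$ are arbitrary. On $X_\reg$ we have
\[
D'_h=D'_{h_0}-\partial\varphi\wedge\bullet\,,\qquad
\Theta_h=\Theta_{h_0}+i\ddbar\varphi\otimes\Id_E .
\]
Curvature inequalities are meant in the sense of Nakano, and the factor $\Id_E$ is omitted. We call $(E,h)$ \emph{semipositive} if $\Theta_{h_0}\ge\gamma$ and $i\ddbar\varphi\ge-\gamma$ for some continuous real $(1,1)$-form $\gamma$ on $X$. For a line bundle, or for a smooth metric, this just says that $\Theta_h\ge0$.

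Let $\cK(h)$ be the sheaf on $X$ of holomorphic $E$-valued $n$-forms on $X_\reg$ that are $L^2$ with respect to $h$ near every point of $X$. If $X$ is smooth, then
\[
\cK(h)=K_X\otimes E\otimes\cI(e^{-\varphi}),
\]
where $\cI$ denotes the multiplier ideal. In general $\cK(h)=\mu_*\cK(\mu^*h)$ for any resolution of singularities $\mu$, so $\cK(h)$ is coherent. An \emph{adjoint sheaf} is a finite direct sum of sheaves $\cK(h)$, with the metrics as part of the data. It is semipositive if all these metrics are.

A holomorphic bundle map $g:(E,h)\to(E',h')$ is \emph{admissible} if
\begin{itemize}
\item[(i)] its norm $|g|_{h,h'}$ is essentially bounded on compact subsets of $X$;
\item[(ii)] for local holomorphic $E$-valued forms $u$ on $X_\reg$, the relation $\Theta_h\wedge u=0$ implies $\Theta_{h'}\wedge gu=0$.
\end{itemize}
By (i), $g$ maps $\cK(h)$ into $\cK(h')$. Condition (ii) holds for every $g$ as soon as
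\begin{equation}\label{dom}
\Theta_h\ge\beta\qquad\text{and}\qquad -C\beta\le\Theta_{h'}\le C\beta
\end{equation}
locally on $X_\reg$, for some positive $(1,1)$-current $\beta$ and some constant $C$ (Lemma~\ref{linalg}). The current $\beta$ may be degenerate, or even zero. A morphism of adjoint sheaves is admissible if it is given by a matrix of admissible maps.

\begin{thm}\label{main}
Let $\pi:X\to S$ be a proper holomorphic map to a complex space, and let
\[
\cdots\longrightarrow\cK_2\overset{d}{\longrightarrow}\cK_1\overset{d}{\longrightarrow}\cK_0\longrightarrow\cQ\longrightarrow0
\]
be a finite or infinite resolution of a sheaf $\cQ$ by adjoint sheaves. Assume that the morphisms $d$ are admissible and that $\cK_i$ is semipositive for $i\ge1$. Then the sequence
\[
\cdots\longrightarrow R^q\pi_*\cK_2\longrightarrow R^q\pi_*\cK_1\longrightarrow R^q\pi_*\cK_0\longrightarrow R^q\pi_*\cQ\longrightarrow0
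\]
is exact for every $q\ge0$. If $X$ is holomorphically convex, the same is true with $H^q(X,\bullet)$ in place of $R^q\pi_*$. If $\cK_0$ is also semipositive, then $R\pi_*\cQ\simeq\bigoplus_qR^q\pi_*\cQ[-q]$ in the derived category of $\cO_S$-modules.
\end{thm}

\begin{remark}
The cohomology groups involved need not vanish: what vanishes is every connecting homomorphism. Condition (ii) cannot be dropped, as is shown by a non zero map $\cO\to\cO(1)$ on $\mathbb P^1$, for which $H^0(K_{\mathbb P^1}(1))=0$ and $H^0(\cQ)=\mathbb C$.
\end{remark}

The first application concerns subspaces with no restriction on their singularities or on their nilpotent structure.

\begin{corollary}[Extension]\label{ext}
Assume that $X$ is holomorphically convex.

{\rm(a)} Let $X$ be smooth, let $Y\subset X$ be any closed complex subspace, and let
$V_n\to\cdots\to V_1\to\cO_X\to\cO_Y\to0$ be exact, where the $V_i$ are vector bundles. Suppose that the $V_i$ and a vector bundle $E$ carry smooth metrics such that
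\[
\beta\le\Theta_{V_i\otimes E}\le C\beta,\qquad -C\beta\le\Theta_E\le C\beta
\]
for a continuous $(1,1)$-form $\beta\ge0$. Then the restriction map
$H^q(X,K_X\otimes E)\to H^q(Y,(K_X\otimes E)_{|Y})$ is onto for all $q$.

{\rm(b)} Let $L_1,\dots,L_r$ be line bundles with smooth semipositive metrics, put $L=\bigotimes L_j$, and let $(F,h)$ be a hermitian line bundle with $\Theta_h\ge\varepsilon\,\Theta_L$ for some $\varepsilon>0$. Let $Y$ be the subspace defined by sections $s_j\in H^0(X,L_j)$ which form a $\cK(h)$-regular sequence at each point of $Y$. Then
\[
H^q(X,\cK(h)\otimes L)\longrightarrow H^q\big(Y,(\cK(h)\otimes L)_{|Y}\big)
\]
is onto for all $q$, with kernel $\sum_js_j\,H^q(X,\cK(h)\otimes L\otimes L_j^{-1})$.
\end{corollary}

When $X$ and $h$ are smooth, the regularity hypothesis in (b) only says that $Y$ has codimension $r$, and the target is $H^q(Y,\omega_Y\otimes F)$, where $\omega_Y$ is the dualizing sheaf.

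\begin{corollary}[Division]\label{div}
Assume that $X$ is holomorphically convex. Let $g=(g_1,\dots,g_r)$ be sections of a line bundle $G$ with nowhere dense common zero set, and let $(E,h)$ be a hermitian line bundle with $\Theta_h\ge\varepsilon\,i\ddbar\log|g|^2$ for some $\varepsilon>0$. Let $\cF_\ell=\cK(h|g|^{-2\ell})$ be the adjoint sheaf of $E\otimes G^\ell$. Then for all $q$
\[
H^q(X,\cF_\ell)=\sum_jg_j\,H^q(X,\cF_{\ell-1})\qquad\text{if }\ell\ge\min(r,n+1).
\]
If $\ell\ge r$, the whole Koszul complex $\Lambda^\bullet\mathbb C^r\otimes H^q(X,\cF_{\ell-\bullet})$ is exact.
\end{corollary}

\begin{corollary}[Base change]\label{flat}
Let $\pi:X\to S$ be proper and let $(E,h)$ be semipositive, with $\cK(h)$ flat over $S$. Then every $R^q\pi_*\cK(h)$ is locally free, and
\[
R^q\pi_*\cK(h)\otimes\cN\simeq R^q\pi_*(\cK(h)\otimes\pi^*\cN)
\]
for every coherent sheaf $\cN$ on $S$. In particular, if $X$ has rational singularities, $S$ is smooth and $\pi$ is flat, then $\dim H^q(X_s,\cO_{X_s})$ is locally constant, even if some fibres are non reduced.
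\end{corollary}

Let us compare these statements with earlier work. On manifolds, resolutions of length one are the subject of the injectivity theorems of Koll\'ar \cite{Kol86}, Enoki \cite{Eno93}, Takegoshi \cite{Tak95} and Matsumura \cite{Mat16}, and of \cite{CDM17}. The last result was extended to arbitrary singularities by Zhou and Zhu \cite{ZZ19}, and was given optimal estimates by Qing, Zhou and Zhu \cite{QZZ26}. We recover its qualitative form in Section~\ref{appl}. The splitting in Theorem~\ref{main} is an analogue for $\cQ$ of Koll\'ar's decomposition theorem \cite{Kol86}.

For $q=0$, Corollary~\ref{div} is the qualitative form of Skoda's theorem \cite{Sko72}; see \cite{Jeo26} for compact K\"ahler manifolds and \cite{Kim10} for the sheaf-theoretic Skoda complex. Division of higher cohomology classes was obtained by Ein and Popa \cite{EP07} for algebraic multiplier ideals on projective manifolds. Corollary~\ref{flat} is modelled on a theorem of Koll\'ar and Kov\'acs \cite{KK25}, which gives local freeness and base change for $R^q\pi_*\cO_X$ and $R^q\pi_*\omega_{X/S}$ when $\pi$ is flat and projective and $X$ has rational singularities; they do not need $S$ to be smooth. For K\"ahler submersions see also \cite{Wat26}.

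The proof represents each class by $u\wedge\omega^q$, where $u$ is a holomorphic form satisfying $D'_hu=0$. On manifolds this representation is known. It is due to Takegoshi \cite{Tak95} for smooth metrics, and to Demailly, Peternell and Schneider \cite{DPS01} and Wu \cite{Wu19} for pseudoeffective line bundles in the compact case; a holomorphically convex version is recalled in \cite[Th.~2.15]{QZZ26}. We adapt their method to singular spaces. We then add two facts: admissible maps preserve the equation $D'_hu=0$, and the class of $u\wedge\omega^q$ has a \v Cech representative that depends pointwise linearly on $u$. Thus a relation between cohomology classes becomes an identity between cocycles, which remains valid in any subsheaf where the cocycles take their values. This lets us handle the syzygies of the resolution, although they carry no positively curved metric.

Here are the tools that we use. The first is equisingular approximation.

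\begin{proposition}[{\cite[Th.~2.3]{DPS01}; in this form \cite[Th.~2.6]{QZZ26}}]\label{approx}
Let $\varphi$ be quasi-psh on a hermitian manifold $(M,\omega_M)$, with $i\ddbar\varphi\ge-\gamma$ for a continuous form $\gamma$. On any relatively compact open set, $\varphi$ is the decreasing limit of quasi-psh functions $\varphi_\nu$ that are smooth outside proper analytic subsets $Z_\nu$ and satisfy
\[
\cI(e^{-\varphi_\nu})=\cI(e^{-\varphi}),\qquad
i\ddbar\varphi_\nu\ge-\gamma-\varepsilon_\nu^2\,\omega_M,\qquad\varepsilon_\nu\downarrow0 .
\]
\end{proposition}

We take the following facts from \cite{Dem82}. The $L^2$ norm of an $(n,q)$-form does not increase when the K\"ahler form increases. An equation $\dbar w=v$ between $L^2_\loc$ forms extends across proper analytic subsets. Removing a proper analytic subset of a K\"ahler manifold from a relatively compact weakly pseudoconvex open set leaves a complete K\"ahler manifold; the regular part of a small Stein open subset of $X$ is complete K\"ahler too. We also recall that bounded quasi-psh functions lie in $W^{1,2}_\loc$, and that $L^1_\loc$ convergence of psh functions implies $L^p_\loc$ convergence of their gradients for $p<2$ \cite[Th.~4.1.8]{Hor94}.

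Let $\cL^q(h)$ be the sheaf on $X$ of $E$-valued $(n,q)$-forms $v$ on $X_\reg$ such that $v$ and $\dbar v$ are $L^2$ for $(h,\omega)$ near every point of $X$.

\begin{lemma}\label{resol}
The complex $\cL^\bullet(h)$ is a fine resolution of $\cK(h)$. If $X$ is a holomorphically convex manifold, the global coboundaries are closed among the global cocycles for the $L^2_\loc(h)$ topology.
\end{lemma}

This is well known. Locally we may assume that $(E,h_0)$ is trivial and that $i\ddbar\varphi\ge\omega$. Exactness then follows from the $L^2$ estimates of \cite{Dem82} on the regular part of a small Stein open set, after smoothing the weight in the ambient space. The second assertion expresses that coherent cohomology on a holomorphically convex space is Hausdorff and that the \v Cech and $L^2_\loc$ topologies on it agree; see \cite[\S1]{CDM17} and \cite[\S2.2]{QZZ26}.

If $X$ is holomorphically convex and $\pi$ is its Remmert reduction, then $H^q(X,\cF)=H^0(S,R^q\pi_*\cF)$ for coherent $\cF$, and $H^0(S,\bullet)$ is exact on coherent sheaves. Hence it suffices to prove the assertions of Theorem~\ref{main} about direct images.

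\section{Proof of the exactness theorem}

For $0\le q\le n$ and $U\subset S$ open, let $\cP^q(h)(U)$ be the space of holomorphic $E$-valued $(n-q)$-forms $u$ on $\pi^{-1}(U)\cap X_\reg$ that are $L^2$ for $(h,\omega)$ near every point of $\pi^{-1}(U)$ and satisfy
\begin{equation}\label{parallel}
D'_hu=0,\qquad d(f\circ\pi)\wedge u=0\quad\text{for all local holomorphic $f$ on $S$}.
\end{equation}
The first equation holds in $L^1_\loc(X_\reg)$. The second one makes $\cP^q(h)$ a sheaf of $\cO_S$-modules. By Lemma~\ref{resol} there is an $\cO_S$-linear map
\[
\lambda:\cP^q(h)\longrightarrow R^q\pi_*\cK(h),\qquad u\longmapsto\{u\wedge\omega^q\}.
\]
For $q=0$ it is the identity of $\pi_*\cK(h)$, and Propositions~\ref{funct} and~\ref{lef} and Lemma~\ref{cech} below are trivial. In the analytic arguments we therefore assume $q\ge1$.

We begin with an integration by parts. Let $u$ be any holomorphic $E$-valued $(n-q)$-form. Let $f\in L^\infty\cap W^{1,2}$ be a real function with compact support in $X_\reg$, vanishing on $\{\varphi\le-k\}$ for some $k$. Then $fe^{-\varphi}u=fe^{-\max(\varphi,-k-1)}u$ is of class $W^{1,2}$. Write $\{\bullet,\bullet\}_h$ for the sesquilinear wedge product. Stokes' formula for the smooth metric $h_0$ gives
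\begin{equation}\label{green}
\int f\,\{\dbar v,u\}_h=(-1)^{n+q}\int\{v,\partial f\wedge u+fD'_hu\}_h
\end{equation}
for all $(n,q-1)$-forms $v$ with $v,\dbar v\in L^2_\loc$. Taking $v=a\wedge\omega^{q-1}$, where $a$ is a smooth $E$-valued $(n-q+1,0)$-form, we obtain
\begin{equation}\label{green2}
\Big|\int\langle a,\partial f\wedge u+fD'_hu\rangle_h\,dV_\omega\Big|
\le C_n\int|f|\,|\dbar a|_h\,|u|_h\,dV_\omega .
\end{equation}

The next lemma allows us to cut off the poles of a second weight, unrelated to $h$.

\begin{lemma}\label{cutoff}
Let $u\in\cP^q(h)(U)$ and let $\psi$ be quasi-psh on $\Omega=\pi^{-1}(U)$. There are functions $0\le\chi_k\le1$ in $W^{1,2}_\loc(\Omega_\reg)$, tending to $1$ almost everywhere, such that for every compact set $K\subset\Omega$:
\begin{itemize}
\item[(a)] $\chi_k$ vanishes near $K\cap X_\sing$ and on $K\cap\{\psi\le-k'\}$ for some $k'$;
\item[(b)] $\int_K|\partial\chi_k\wedge u|_h^2\,dV_\omega\to0$.
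\end{itemize}
\end{lemma}

\begin{proof}
Fix a smooth function $0\le\theta\le1$, equal to $0$ on $]-\infty,-2]$ and to $1$ on $[-1,+\infty[$. For a quasi-psh function $\Psi\le-1$ we have
\begin{equation}\label{theta}
|\partial\theta(\Psi/k)\wedge u|_h\le C\,\mathbf 1_{\{\Psi\le-k\}}\,|\Psi|^{-1}|\partial\Psi\wedge u|_h .
\end{equation}
For $x\le-1$ put $b_k(x)=\max(|x|^{-1}-k^{-1},0)$. Then $b_k\le|x|^{-1}$, and $b_k'=x^{-2}$ for $x>-k$. Consider the positive current with $L^1_\loc$ coefficients
\[
T=i^{(n-q)^2}\{u,u\}_h\wedge\frac{\omega^{q-1}}{(q-1)!}.
\]
It satisfies $i\alpha\wedge\overline\alpha\wedge T=|\alpha\wedge u|_h^2\,dV_\omega$ for all $(1,0)$-forms $\alpha$.

We first show that $T$ is closed on $\Omega_\reg$. Work on a small ball, where we may assume $\varphi\le-1$, and let $\rho$ be a smooth cut-off function. The form $a=\partial\varphi\wedge u$ equals $D'_{h_0}u$. Hence it is smooth and $|\dbar a|_h\le C|u|_h$. Applying \eqref{green2} with $f=\rho^2b_k(\varphi)$, we find that the finite numbers
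\[
I_k=\int_{\{\varphi>-k\}}\rho^2\varphi^{-2}|\partial\varphi\wedge u|_h^2\,dV_\omega
\]
satisfy $I_k\le C+CI_k^{1/2}$, with $C$ independent of $k$. So they are bounded, and \eqref{theta} shows that $\partial\theta(\varphi/k)\wedge u\to0$ in $L^2_\loc(h)$. The product rule and $D'_hu=0$ give
\[
d\big(\theta(\varphi/k)T\big)=d\theta(\varphi/k)\wedge T .
\]
The right side tends to $0$ in $L^1_\loc$ by the Cauchy--Schwarz inequality. Thus $dT=0$.

Now work near an arbitrary point of $\Omega$, with a cut-off function $\rho$ supported there. Let $\sigma=\log\sum|f_l|^2$, where the $f_l$ generate the ideal of $X_\sing$. Add a smooth function to $\psi$ to get a psh function $\psi_0$ with $\Psi:=\psi_0+\sigma\le-2$. Smoothing $\psi_0$ in the ambient space gives psh functions $\Psi_j\le-1$ that decrease to $\Psi$, are smooth on $X_\reg$, and tend to $-\infty$ along $X_\sing$. The Lipschitz function $\rho^2b_k(\Psi_j)$ has compact support in $X_\reg$. Since $T$ is closed and positive there,
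\[
0\le\int\rho^2b_k(\Psi_j)\,i\ddbar\Psi_j\wedge T
=-\int i\,\partial\big(\rho^2b_k(\Psi_j)\big)\wedge\dbar\Psi_j\wedge T .
\]
Expanding the derivative and using Cauchy--Schwarz, we get
\[
\int_{\{\Psi_j>-k\}}\rho^2\Psi_j^{-2}|\partial\Psi_j\wedge u|_h^2\,dV_\omega
\le4\int|\partial\rho\wedge u|_h^2\,dV_\omega .
\]
Let $k\to\infty$, and then $j\to\infty$ along a subsequence whose gradients converge almost everywhere. By Fatou's lemma, $|\Psi|^{-1}|\partial\Psi\wedge u|_h$ is square integrable near our point. By \eqref{theta}, the functions $\theta(\Psi/k)$ have the required properties near that point.

Finally, set $\chi_k=\sum_m\rho_m\theta(\Psi^{(m)}/k)$, where $(\rho_m)$ is a locally finite partition of unity and the $\Psi^{(m)}$ are the local functions just constructed. The extra term $\sum_m\theta(\Psi^{(m)}/k)\,\partial\rho_m$ in $\partial\chi_k$ is locally uniformly bounded and tends to $0$ almost everywhere, so (b) holds.
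\end{proof}

\begin{proposition}\label{funct}
An admissible map $g:(E,h)\to(E',h')$ sends $\cP^q(h)$ into $\cP^q(h')$.
\end{proposition}

\begin{proof}
Let $u\in\cP^q(h)(U)$. By (i) the form $gu$ is locally $L^2$, and it obviously satisfies the second equation of \eqref{parallel}. We must show that $w=D'_{h'}(gu)$ is zero. In the sense of currents on $X_\reg$,
\[
i\,\dbar D'_hu=\Theta_h\wedge u,\qquad i\,\dbar w=\Theta_{h'}\wedge gu .
\]
The first identity gives $\Theta_h\wedge u=0$. By (ii), $w$ is therefore holomorphic.

Take $\chi_k$ from Lemma~\ref{cutoff}, with $\psi$ the weight of $h'$. Let $\rho$ be the pull-back of a smooth cut-off function on $U$. It has compact support because $\pi$ is proper, and $\partial\rho\wedge u=0$ by \eqref{parallel}. Apply \eqref{green2} to $(E',h')$ and $gu$, with $a=w$ and $f=\rho^2\chi_k^2$. Since $\dbar w=0$,
\[
\int\rho^2\chi_k^2|w|^2_{h'}\,dV_\omega=-2\int\rho^2\chi_k\langle w,\partial\chi_k\wedge gu\rangle_{h'}\,dV_\omega .
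\]
The left side is finite by Lemma~\ref{cutoff}(a). Cauchy--Schwarz and (i) now give
\[
\int\rho^2\chi_k^2|w|^2_{h'}\,dV_\omega\le C\int\rho^2|\partial\chi_k\wedge u|_h^2\,dV_\omega\longrightarrow0 .
\]
Hence $w=0$.
\end{proof}

\begin{proposition}\label{lef}
The map $\lambda$ is injective for every hermitian bundle $(E,h)$. It is bijective if $(E,h)$ is semipositive.
\end{proposition}

\begin{proof}
We argue on the stalks at a point $s\in S$.

\begin{step}[Injectivity]
Suppose that $u\wedge\omega^q=\dbar v$ over a neighbourhood of $s$, with $v$ a section of $\cL^{q-1}(h)$. Take $\chi_k$ from Lemma~\ref{cutoff} with $\psi=\varphi$, and let $\rho\ge0$ be pulled back from $S$ as above. Formula \eqref{green} with $f=\rho\chi_k$ yields
\[
\int\rho\chi_k|u|_h^2\,dV_\omega\le C\int\rho\,|v|_h\,|\partial\chi_k\wedge u|_h\,dV_\omega\longrightarrow0 .
\]
Thus $u=0$.
\end{step}

\begin{step}[Approximate representatives]
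Assume that $h$ is semipositive. Embed a neighbourhood of $s$ in a ball $B\subset\mathbb C^N$ centred at $s$, and shrink $X$ so that $\pi$ becomes a proper map $t=(t_1,\dots,t_N):X\to B$. For $B$ small enough, a given germ of $R^q\pi_*\cK(h)$ is represented by a $\dbar$-closed form $v\in\cL^q(h)(X)$. We may also assume that there is a projective resolution $\mu:M\to X$, biholomorphic over $X_\reg$, and a K\"ahler form $\omega_M$ on $M$. If $X$ is smooth we take $\mu=\Id$. Pull-backs by $\mu$ are omitted from the notation.

Fix a smaller concentric ball $B_0$, with preimages $X_0$ and $M_0$, and put $A=\int_{X_0}|v|_h^2\,dV_\omega$. Apply Proposition~\ref{approx} near $\overline{M_0}$ and set
\[
\omega_\nu=\omega+\varepsilon_\nu\omega_M,\qquad H_\nu=h_0e^{-\varphi_\nu-|t|^2}.
\]
Then $H_1\le H_\nu\le h$, and
\begin{equation}\label{curv}
\Theta_{H_\nu}\ge\sum_ji\,dt_j\wedge d\overline t_j-\varepsilon_\nu\omega_\nu .
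\end{equation}
Let $\widehat\omega$ be a complete K\"ahler form on $M_0\smallsetminus Z_\nu$. For $\delta>0$ we work on this manifold with the metrics $H_\nu$ and $\omega_{\nu,\delta}=\omega_\nu+\delta\widehat\omega$. The form $v$ satisfies $\|v\|^2\le A$, and it is $\dbar$-closed across the exceptional set of $\mu$.

Project $(0,v)$ orthogonally onto the closed subspace of pairs $(\varepsilon_\nu^{1/2}w,\dbar w)$, where $w$ runs over the $(n,q-1)$-forms in the domain of $\dbar$. For the resulting $w$, the form $v'=v-\dbar w$ satisfies
\[
\dbar v'=0,\qquad\dbar^*v'=\varepsilon_\nu w,\qquad\|v'\|^2+\varepsilon_\nu\|w\|^2\le A .
\]
Write $v'=u'\wedge\omega_{\nu,\delta}^q/q!$ with $u'$ of type $(n-q,0)$. Up to a constant of modulus one, $u'$ is the Hodge dual of $v'$. Hence $|u'|=|v'|$, $|D'_{H_\nu}u'|=|\dbar^*v'|$ and $|\dbar u'|=|D'^*v'|$. The Bochner--Kodaira--Nakano inequality on our complete manifold, together with \eqref{curv}, gives
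\[
\|\dbar u'\|^2+\sum_j\|dt_j\wedge u'\|^2\le\|\dbar^*v'\|^2+q\varepsilon_\nu\|v'\|^2 .
\]
Keep $\nu$ fixed and take weak $L^2_\loc$ limits $u_\nu,w_\nu$ of $u',w$ as $\delta\to0$. With norms now taken for $(H_\nu,\omega_\nu)$, we obtain
\begin{gather}
v=u_\nu\wedge\omega_\nu^q/q!+\dbar w_\nu,\qquad\|u_\nu\|^2+\varepsilon_\nu\|w_\nu\|^2\le A,\label{e1}\\
\|D'_{H_\nu}u_\nu\|^2+\|\dbar u_\nu\|^2+\sum_j\|dt_j\wedge u_\nu\|^2\le(q+2)\,\varepsilon_\nu A.\label{e2}
\end{gather}
As $H_\nu$ is locally bounded below, $\dbar w_\nu$ and $\dbar u_\nu$ may be computed on all of $M_0$.
\end{step}

\begin{step}[Passage to the limit]
On $X_0\cap X_\reg$ the forms $\omega_\nu$ converge smoothly to $\omega$. By \eqref{e1}, \eqref{e2} and the ellipticity of $\dbar$ on $(n-q,0)$-forms, the sequence $(u_\nu)$ is bounded in $W^{1,2}_\loc$ there. By Rellich's theorem, a subsequence converges almost everywhere, and in $L^p_\loc$ for some $p>2$, to a form $u$. This form is holomorphic and satisfies $dt_j\wedge u=0$. Fatou's lemma gives $\int_{X_0}|u|_h^2e^{-|t|^2}dV_\omega\le A$.

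The gradients $\partial\varphi_\nu$ converge to $\partial\varphi$ in $L^{p'}_\loc$, where $p'<2$ is conjugate to $p$. We can therefore pass to the limit in
\[
D'_{H_\nu}u_\nu=D'_{h_0}u_\nu-\partial\varphi_\nu\wedge u_\nu-\sum_j\overline t_j\,dt_j\wedge u_\nu ,
\]
and we find $D'_hu=0$. So $u$ is a section of $\cP^q(h)$ near $s$.

Since $H_1\le H_\nu$ and $\omega_1\ge\omega_\nu$, the forms $w_\nu$ belong to $\cL^{q-1}(H_1)(M_0)$, and the forms $\dbar w_\nu$ are bounded in $L^2(M_0,H_1,\omega_1)$. They converge weakly to $v-u\wedge\omega^q/q!$. As $M_0$ is holomorphically convex, Lemma~\ref{resol} shows that the coboundaries in this Hilbert space form a closed, hence weakly closed, subspace. Consequently
\begin{equation}\label{cob}
v-u\wedge\omega^q/q!\ \in\ \dbar\,\cL^{q-1}(H_1)(M_0).
\end{equation}
\end{step}

\begin{step}[Conclusion]
If $X$ is smooth, $\cL^\bullet(h)\to\cL^\bullet(H_1)$ is a morphism between fine resolutions of the same sheaf, by equisingularity. So \eqref{cob} gives $\{v\}=\lambda(u/q!)$, and the proposition holds for manifolds.

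Apply this case to the map $\mu:M\to X$. A form of degree less than $n$ whose product with every $d(f\circ\mu)$ is zero must vanish over $X_\reg$. We thus recover the local vanishing theorem
\begin{equation}\label{GR}
R^j\mu_*\cK(\mu^*h)=0\qquad\text{for }j\ge1\text{ and $h$ semipositive}.
\end{equation}
It follows that $\mu_*\cL^\bullet(H_1)$ is a fine resolution of $\cK(h)$ on $X_0$. The inclusion $\cL^\bullet(h)\to\mu_*\cL^\bullet(H_1)$ is then an isomorphism on cohomology, and \eqref{cob} gives $\{v\}=\lambda(u/q!)$ in general.\qedhere
\end{step}
\end{proof}

We now turn to cocycles. Cover $X$ by open sets $U_j$ on which $\omega=i\ddbar p_j$. Put $\alpha_j=-i\partial p_j$, so that $\dbar\alpha_j=\omega$. The $1$-forms $\alpha_{jk}=\alpha_k-\alpha_j$ are holomorphic on the regular part, and all these forms have locally bounded $\omega$-norm. For a section $u$ of $\cP^q(h)$, define a \v Cech cocycle with values in $\cK(h)$ by
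\[
c(u)_{j_0\dots j_q}=u\wedge\alpha_{j_0j_1}\wedge\alpha_{j_1j_2}\wedge\dots\wedge\alpha_{j_{q-1}j_q}.
\]

\begin{lemma}\label{cech}
The cocycle $c(u)$ represents $\pm\lambda(u)$, with a sign depending only on $n$ and $q$.
\end{lemma}

\begin{proof}
For $0\le k<q$, consider the $k$-cochain
\[
e^k_{j_0\dots j_k}=u\wedge\alpha_{j_0j_1}\wedge\dots\wedge\alpha_{j_{k-1}j_k}\wedge\alpha_{j_k}\wedge\omega^{q-k-1}
\]
with values in $\cL^{q-k-1}(h)$. If $\check\delta$ is the \v Cech differential, then $\dbar e^0=\pm u\wedge\omega^q$, $\check\delta e^k=\pm\dbar e^{k+1}$ for $k<q-1$, and $\check\delta e^{q-1}=\pm c(u)$. These are the relations that define the \v Cech--Dolbeault isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Extend $\cP^q$, $\lambda$ and $c$ to adjoint sheaves by taking direct sums. Put $\cZ_i=d\cK_{i+1}\subset\cK_i$ for $i\ge0$, and $\cZ_{-1}=\cQ$. We have exact sequences of coherent sheaves
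\begin{equation}\label{ses}
0\longrightarrow\cZ_i\longrightarrow\cK_i\longrightarrow\cZ_{i-1}\longrightarrow0,\qquad i\ge0 .
\end{equation}
We prove by descending induction on $q$ that, for all $i\ge0$,
\begin{equation}\tag{$*_{q,i}$}
R^q\pi_*\cZ_i\longrightarrow R^q\pi_*\cK_i\quad\text{is injective.}
\end{equation}
For $q>n$ both sheaves are zero.

Assume $(*_{q+1,i+1})$. By the long exact sequence of \eqref{ses}, the map $R^q\pi_*\cK_{i+1}\to R^q\pi_*\cZ_i$ is onto. Since $\cK_{i+1}$ is semipositive, Proposition~\ref{lef} shows that any germ $z$ of $R^q\pi_*\cZ_i$ is the image of $\lambda(u)$ for some germ $u$ of $\cP^q(\cK_{i+1})$. Let $u_1=d(u)$ be the form obtained by applying the matrix $d$ to $u$. By Proposition~\ref{funct}, $u_1$ is a germ of $\cP^q(\cK_i)$. By Lemma~\ref{cech}, $z$ is represented up to sign by the $\cZ_i$-valued cocycle
\[
d\big(c(u)\big)=c(u_1),
\]
and the image of $z$ in $R^q\pi_*\cK_i$ is $\lambda(u_1)$. Suppose that this image is zero. The injectivity of $\lambda$, which needs no positivity, gives $u_1=0$. Then the cocycle $c(u_1)$ is itself zero, so $z=0$. This proves $(*_{q,i})$.

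All connecting homomorphisms of \eqref{ses} therefore vanish, and the sequences
\[
0\longrightarrow R^q\pi_*\cZ_i\longrightarrow R^q\pi_*\cK_i\longrightarrow R^q\pi_*\cZ_{i-1}\longrightarrow0
\]
are exact. Splicing them gives the first assertion.

If $\cK_0$ is semipositive, we get $R^q\pi_*\cQ\simeq\cP^q(\cK_0)/d\,\cP^q(\cK_1)$. The $\cO_S$-linear map $u\mapsto c(u)\bmod\cZ_0$ vanishes on $d\,\cP^q(\cK_1)$. It thus defines morphisms
\[
R^q\pi_*\cQ[-q]\longrightarrow\pi_*\check{\mathcal C}^\bullet\big((U_j),\cQ\big)\longrightarrow R\pi_*\cQ ,
\]
where $\check{\mathcal C}^\bullet$ is the sheafified \v Cech resolution. By Lemma~\ref{cech} the composite induces $\pm\Id$ in degree $q$. The sum over $q$ is the required isomorphism.
\end{proof}

\begin{remark}\label{trunc}
The surjectivity of $R^q\pi_*\cK_0\to R^q\pi_*\cQ$ is equivalent to $(*_{q+1,0})$, which we deduced from $(*_{q+2,1}),\dots,(*_{n+1,n-q})$. The last of these is trivial. So surjectivity only requires the part $\cK_{n-q}\to\cdots\to\cK_0\to\cQ\to0$ of a resolution, with $\cZ_{n-q}$ defined as the kernel of the first arrow.
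\end{remark}

\section{Applications to extension, division and base change}\label{appl}

We first justify the curvature criterion stated in the introduction.

\begin{lemma}\label{linalg}
Inequalities \eqref{dom} imply condition {\rm(ii)} for every holomorphic map $g:E\to E'$.
\end{lemma}

\begin{proof}
The three currents have measure coefficients. Taking densities with respect to a common positive measure reduces the question to linear algebra at one point. Let $u$ have degree $p<n$, the case $p=n$ being trivial. For a scalar $(n-p-1,0)$-form $a$, write $u\wedge a$ as the contraction of $dz_1\wedge\dots\wedge dz_n$ with a tensor $\xi_a\in T_X\otimes E$. Then $\Theta_h\wedge u=0$ if and only if every $\xi_a$ lies in the kernel of the Nakano form of $\Theta_h$.

If so, $\Theta_h\ge\beta$ gives $\xi_a\in\ker\beta\otimes E$, and hence $g\xi_a\in\ker\beta\otimes E'$. The form $\Theta_{h'}+C\beta$ lies between $0$ and $2C\beta$, so its kernel contains $g\xi_a$. Therefore $g\xi_a\in\ker\Theta_{h'}$ for all $a$, that is, $\Theta_{h'}\wedge gu=0$.
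\end{proof}

Let us see how the theorem of \cite{CDM17}, in the generality of \cite{ZZ19}, fits into Theorem~\ref{main}. Here $X$ is smooth, $E$ is a line bundle and $\psi$ is quasi-psh. Put $T_c=\Theta_h+c\,i\ddbar\psi$. Locally over $S$, the hypothesis is that $T_1\ge0$ and $T_{1+\delta}\ge0$ for a constant $\delta>0$. The strong openness theorem \cite{GZ15} says that $\cI(e^{-\Psi})=\bigcup_{\varepsilon>0}\cI(e^{-(1+\varepsilon)\Psi})$ for quasi-psh $\Psi$. After shrinking $S$, it provides $0<\varepsilon<\delta$ with $\cK(he^{-(1+\varepsilon)\psi})=\cK(he^{-\psi})$.

The current $\beta=T_{1+\varepsilon}$ is a combination of $T_1$ and $T_{1+\delta}$ with positive coefficients, and $\Theta_h=T_0$ is a real linear combination of the same two currents. Hence $-C\beta\le\Theta_h\le C\beta$. As $\psi$ is locally bounded above, the identity $(E,he^{-(1+\varepsilon)\psi})\to(E,h)$ is admissible. Theorem~\ref{main} now shows that $R^q\pi_*\cK(he^{-\psi})\to R^q\pi_*\cK(h)$ is injective.

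\begin{proof}[Proof of Corollary~\ref{ext}]
(a) Take $\cK_0=K_X\otimes E$ and $\cK_i=K_X\otimes V_i\otimes E$ for $1\le i\le n$. The metrics are smooth, so (i) holds, and (ii) follows from Lemma~\ref{linalg}. Apply Remark~\ref{trunc}.

(b) Write $L_J=\bigotimes_{j\in J}L_j$. By the regularity hypothesis, the Koszul complex with terms
\[
\cK_i=\bigoplus_{|J|=r-i}\cK(h)\otimes L_J
\]
resolves $(\cK(h)\otimes L)_{|Y}$. The entries $\pm s_j$ of its differentials have locally bounded norm. The curvature of each summand lies between $\Theta_h$ and $(1+\varepsilon^{-1})\Theta_h$, so \eqref{dom} holds with $\beta=\Theta_h$. Both assertions follow from Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{div}]
Put $\tau=i\ddbar\log|g|^2\ge0$, and suppose first that $\ell\ge r$. We claim that the Koszul complex
\begin{equation}\label{skoda}
0\to\Lambda^r\mathbb C^r\otimes\cF_{\ell-r}\to\cdots\to\mathbb C^r\otimes\cF_{\ell-1}\to\cF_\ell\to0
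\end{equation}
is exact. This is local on $X$, and the usual argument applies. Choose a projective resolution $\mu$ such that $\mu^*g=s_D\,\widetilde g$, where $s_D$ defines a divisor $D$ and $\widetilde g$ has no zeros. The analogue of \eqref{skoda} upstairs is the locally split Koszul complex of $\widetilde g$, tensored with $\cK(\mu^*h)$ and a line bundle. It is exact, and its terms have no higher direct images under $\mu$, by the argument that gave \eqref{GR}. This proves the claim.

Multiplication by $g_j$ from $\cF_{m-1}$ to $\cF_m$, with $m\ge1$, has norm $|g_j|/|g|\le1$. The curvature $\Theta_h+m\tau$ lies between $\Theta_h$ and $(1+m/\varepsilon)\Theta_h$ for all $m\ge0$. So the differentials of \eqref{skoda} are admissible, and Theorem~\ref{main} applies with $\cQ=0$.

It remains to treat $n+1\le\ell<r$. The closure in $X\times\mathbb P^{r-1}$ of the graph of $g$ has dimension $n$, so its image in $\mathbb P^{r-1}$ misses a suitable linear subspace of codimension $n+1$. Let $g'$ be the corresponding $n+1$ linear combinations of the $g_j$. The ratio $|g'|/|g|$ and its inverse are locally bounded, so $g'$ defines the same sheaves $\cF_m$. The projection from that subspace is holomorphic near the image of the graph. Since $\mu^*\tau$ is the sum of $2\pi[D]$ and the pull-back of the Fubini--Study form, and likewise for $g'$, we get $i\ddbar\log|g'|^2\le C\tau$ locally on $X$. Condition \eqref{dom} is local, so the first part of the proof applies to $g'$.
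\end{proof}

\begin{proof}[Proof of Corollary~\ref{flat}]
On the interior of a compact Stein neighbourhood in $S$, choose a possibly infinite resolution $\cF_\bullet\to\cN$ by free modules of finite rank. By flatness, $\cK(h)\otimes\pi^*\cF_\bullet$ resolves $\cK(h)\otimes\pi^*\cN$. Its differentials are matrices of holomorphic functions acting on the single bundle $(E,h)$, and are plainly admissible. By Theorem~\ref{main}, the complex $R^q\pi_*\cK(h)\otimes\cF_\bullet$ resolves $R^q\pi_*(\cK(h)\otimes\pi^*\cN)$. This gives the base change formula, and also
\[
\mathrm{Tor}_1^{\cO_S}\big(R^q\pi_*\cK(h),\cN\big)=0 .
\]
Taking for $\cN$ the residue field at a point shows that $R^q\pi_*\cK(h)$ is free there.

For the last assertion, let $(E,h)$ be trivial. Since $X$ has rational singularities, it is Cohen--Macaulay and $\cK(h)$ is its dualizing sheaf $\omega_X$. This sheaf is Cohen--Macaulay, $\pi$ is equidimensional and $S$ is smooth, so $\omega_X$ is flat over $S$. Its restriction to a fibre is the dualizing sheaf of the compact Cohen--Macaulay space $X_s$. Hence the dimensions of the groups $H^q(X_s,\omega_{X_s})$ are locally constant, and Serre duality finishes the proof.
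\end{proof}

\begin{remark}
Our results are qualitative, and we obtain no $L^2$ estimate for the extensions. Properness is used in Lemma~\ref{resol} and in the choice of cut-off functions, so the proof does not cover weakly pseudoconvex manifolds. Finally, the hypotheses bear on a resolution of the subspace and not on intersection numbers. In particular they do not settle extension from a tangent vector under numerical conditions, which is part of Fujita's very ampleness conjecture.
\end{remark}

\end{document}
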